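\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Tilting Objects on Toric Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth projective toric threefold of Picard number at most $16$
has a tilting complex, and so is derived equivalent to a finite dimensional algebra.
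For arbitrary Picard number we construct a tilting sheaf whenever the fan avoids one
explicit type of configuration of seven rays. The threefold is built from a projective
bundle by blow-ups and flops. We control the length of the resulting complexes by a
positivity condition on each invariant surface.
\end{abstract}

\maketitle

\section{Introduction}

Which smooth projective varieties are derived equivalent to finite dimensional
algebras? We work over $\mathbb{C}$. A generator $T$ of the bounded derived category
$D^b(X)$ is called {\em silting} if $\Ext^i(T,T)=0$ for $i>0$, and {\em tilting} if
this holds for all $i\neq 0$. A tilting object gives an equivalence
\[
\mathbf{R}\Hom(T,-)\colon D^b(X)\longrightarrow D^b(\operatorname{mod}\End T).
\]
King \cite{King} expected every smooth complete toric variety to have a tilting
object which is a sum of line bundles. Hille and Perling \cite{HP06} disproved this
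on a surface, and Efimov \cite{Efimov} found Fano counterexamples. What remains of
the problem in the projective case is the following.

\medskip
{\bf Question:} Does every smooth projective toric variety have a tilting object?
Can it be chosen to be a sheaf, or a vector bundle?
\medskip

Kawamata \cite{Kawamata06} constructed full exceptional collections on all these
varieties. They give silting objects, but need not be strong. Tilting bundles exist
on all rational surfaces \cite{HP14}, on toric varieties of Picard number at most two
\cite{CMR}, and on toric Fano threefolds \cite{BT,Uehara}. The closest result to
ours is due to Bakhtary \cite{Bakhtary}. He proves that a blow-up has a tilting bundle
if the ambient variety and the centre do, and he conjectures that tilting bundles exist
on all rational threefolds with $b_3=0$. But a toric threefold need not be an iterated
blow-up of a projective bundle. One also needs flops. These turn bundles into
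complexes, and the gluing construction used at a blow-up can produce negative
$\Ext$ groups if the complex is too long.

In this paper we bound that length. Let $X$ be a smooth projective toric threefold
with Picard number $\rho(X)$, and identify the rays of its fan with their primitive
vectors. Call a ray $u$ {\em special} if there are rays $v,v',w,w'$, with $v,v',w$ a
basis of the lattice, and integers $\alpha\geq1$, $\beta\geq0$, such that
\[
u=v+v'=w+w'
\]
and both
\[
w+\alpha v+\beta v'\qquad\text{and}\qquad w+(\alpha-1)v+(\beta+1)v'
\]
are rays as well. Theorem \ref{main} contains the following statements.
\begin{enumerate}[(i)]
\item {\em If $\rho(X)\leq16$, or if $X$ has at most three special rays, then $X$ has
a tilting complex.}
\item {\em If $\rho(X)\leq6$, or if $X$ has no special ray, then $X$ has a tilting
sheaf of projective dimension at most one.}
\end{enumerate}
This falls short of a complete answer, even in dimension three, and we do not claim
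that our tilting sheaves are locally free. Remark \ref{gap} identifies the one step
which we cannot handle in general.

The difficulty lies in blowing up curves which were created by earlier flops. We show
that this does not lengthen the complex unless the curve has stayed {\em trapped} in
the two cones in which it was created. We then rearrange the blow-ups and flops so
that trapped curves are seldom blown up.

{\bf Overview:} Section \ref{setup} fixes notation and recalls the gluing
construction. In section \ref{factor} we factor $X$ into blow-ups and flops and
bring the factorization into a reduced form. Section \ref{positive} develops the
positivity condition on surfaces. In section \ref{construction} we construct the
tilting objects and prove the theorem.

\section{The setup}\label{setup}

Pullbacks, pushforwards, restrictions and duals of complexes are derived. We write
$D^{\leq a}$ for the complexes without cohomology sheaves in degrees greater than $a$.
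For toric geometry, including the toric Mori program, see \cite{CLS,Oda,Reid}.

\subsection{Generalities on toric threefolds}\label{general}

Let $X$ be a smooth complete toric threefold with lattice $N$. We call the
two-dimensional cones of its fan {\em edges} and the three-dimensional cones {\em
triangles}, and denote them by $vv'$ and $vv'w$. An edge is identified with its
invariant curve. An edge $vv'$ lies in two triangles $vv'w$ and $vv'w'$, and we call
$w,w'$ its {\em apexes}. The surface $D_v$ of a ray $v$ is toric. Its rays are the
images $\bar x\in N/\Z v$ of the neighbours $x$ of $v$.

We use two kinds of {\em steps}. A {\em blow-up} is the star subdivision of an edge or
a triangle at the sum of its generators. A {\em flop} applies to an edge $vv'$ whose
apexes satisfy $w+w'=v+v'$, and replaces it by $ww'$. Both steps preserve smoothness
and completeness. We write $X\succeq X'$ if $X$ is obtained from $X'$ by a sequence of
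steps. The intermediate varieties need not be projective.

Under a blow-up, each old surface $D_v$ is either unchanged or blown up in a fixed
point. The flop of $vv'$ contracts a $(-1)$-curve on each of $D_v,D_{v'}$, blows up a
fixed point on each of $D_w,D_{w'}$, and does not meet the other surfaces.

Let $X\dashrightarrow X^+$ be a flop. Let $X\xleftarrow{q}\wt X\xrightarrow{p}X^+$ be
the common blow-up of the two curves, with exceptional divisor $E$. Then
$p_*q^*\colon D^b(X)\to D^b(X^+)$ is an equivalence \cite{BO}. This statement is local
over the common contraction, so it does not need projectivity.

Let $f\colon X\to X'$ be a blow-up with exceptional divisor $E$. Orlov's formula
(\cite{Orlov}; see \cite{BS} for the non-projective case) gives semiorthogonal
decompositions
\begin{equation}\label{orlov}
\begin{aligned}
D^b(X)&=\langle f^*D^b(X'),\ \cO_E,\ \cO_E(1)\rangle
 &&\text{if the centre is a point},\\
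D^b(X)&=\langle f^*D^b(X'),\ \pi^*D^b(C)\rangle
 &&\text{if the centre is a curve $C$}.
\end{aligned}
\end{equation}
Here $\pi\colon E\to C$ is the projection, and objects on $E$ are pushed forward to $X$.

\subsection{Method of construction}

At a flop we apply $p_*q^*$. At a blow-up we pull back and add new summands by the
gluing construction of Liu, Vit\'oria and Yang \cite{LVY}. The idea of estimating the
new summand from both sides by the two triangles below is taken from \cite[Section
3]{Bakhtary}.

For an object $P$, let $P[\geq a]$ be the closure of the objects $P[i]$, $i\geq a$,
under extensions and direct summands. Define $P[\leq a]$ in the same way.

\begin{lemma}\label{glue}
Let $P$ and $U$ have no self-extensions of positive degree, and assume
$\Ext^*(U,P)=0$. Let $M\to U\to V$ be a triangle with $M$ in the thick subcategory
generated by $P$ and $\Ext^*(P,V)=0$. For every integer $s$ there are an object $G$
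and triangles
\begin{equation}\label{two}
U[-s]\to G\to B,\qquad A\to G\to V[-s]
\end{equation}
with $B\in P[\leq0]$ and $A\in P[\geq0]$. The object $P\oplus G$ is silting in the
category generated by $P\oplus U$. It is tilting in that category if moreover
\begin{equation}\label{negative}
\Ext^{<0}(P,P)=\Ext^{<-s}(P,U)=\Ext^{<0}(V,U)=\Ext^{<s}(V,P)=0.
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Propositions 2.17 and 2.23]{AI} there is a triangle $B[-1]\to M[-s]\to A$
with $B\in P[\leq0]$ and $A\in P[\geq0]$. Let $G$ be the cone of $B[-1]\to U[-s]$. The
octahedral axiom gives \eqref{two}, and the claim on generation follows.

For extensions of positive degree, resolve the source by the first triangle and the
target by the second. The groups which occur vanish by the hypotheses. For extensions
of negative degree, resolve the source by the second triangle and the target by the
first. The groups which occur vanish by \eqref{negative}.
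\end{proof}

\section{Factorization into blow-ups and flops}\label{factor}

A {\em factorization} of $X$ is a sequence $X_0,X_1,\dots,X_n=X$ in which each
threefold arises from the preceding one by a step, and $X_0$ is $\PP^3$, a toric
$\PP^2$-bundle over $\PP^1$, or a toric $\PP^1$-bundle over a smooth projective toric
surface.

\subsection{Existence}

\begin{proposition}\label{exists}
Every smooth projective toric threefold has a factorization.
\end{proposition}

The approach through terminal models goes back to Danilov \cite{Danilov}. Birational
morphisms are decomposed in this way by H.-K. Chen \cite{Chen} and, in the toric case,
by Xie \cite{Xie}. We also need to treat Mori fibre spaces, so we include a proof. It
uses the induction on depth of Chen and Hacon \cite{CH}.

In this subsection a {\em model} is a projective $\mathbb{Q}$-factorial toric threefold
$Y$ with terminal singularities. Let $\psi_Y$ be the function which is linear on each
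cone and equals $1$ on each ray. It is at least $1$ on all nonzero lattice points. Under
a flip it does not decrease, and it increases somewhere.

By the terminal lemma \cite[Section 1.6]{Oda}, the edges of $Y$ are smooth, and a
triangle of index $r>1$ has type $\frac1r(1,a,r-a)$ with $\gcd(a,r)=1$. We note two
consequences, using coordinates with respect to the generators of such a triangle.
\begin{enumerate}[(a)]
\item A nonzero lattice point with all coordinates in $[0,1)$ has two coordinates with
sum $1$.
\item A lattice point whose coordinates have integral sum has integral coordinates.
\end{enumerate}
The star subdivision at $\frac1r(1,a,r-a)$ is the {\em Kawamata blow-up}. It is again
a model, and its new triangles have indices $1$, $a$, $r-a$. So it lowers the {\em
depth} $\dep Y=\sum(r-1)$, summed over all triangles, by one. Repeating it gives a
smooth projective threefold $\wt Y$ with
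\begin{equation}\label{depth}
\rho(\wt Y)=\rho(Y)+\dep Y .
\end{equation}

If the centre of an extremal divisorial contraction $Y\to Y'$ of models contains a
singular point, then the contraction is the Kawamata blow-up of that point
\cite{Kawamata96}. Otherwise the contracted ray is not a ray of $\wt{Y'}$. In that case
$Y\to Y'$ is an ordinary blow-up in the smooth locus, or the blow-up of a smooth point
with weights $(a,b,c)\neq(1,1,1)$. We call the latter {\em weighted}.

\begin{lemma}\label{link}
Let $Y\to W$ be a $K$-negative extremal contraction of a model. Assume that it is
small, or weighted, or a fibration with $Y$ singular. Then there is a Kawamata blow-up
$Z\to Y$, at a point of the contracted locus, such that the second extremal ray of $Z$
over $W$ is $K$-negative or gives a flop in the smooth locus of $Z$.
\end{lemma}

\begin{proof}
Let $Z\to Y$ be the Kawamata blow-up of a point of index $r$, with new ray $z$. The
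second ray is spanned by the strict transform $\wt C$ of an invariant curve $C$ which is
contracted in $W$. We have
\[
K_Z\cdot\wt C=K_Y\cdot C+\tfrac1r\,D_z\cdot\wt C,\qquad 0\leq D_z\cdot\wt C\leq1 .
\]
This is negative if $C$ misses the point, so assume that $C$ passes through it. Let $r'$
be the index of the other fixed point of $C$. The divisors of the two apexes have
degrees $1/r$ and $1/r'$ on $C$.

For a fibration, all invariant divisors are nonnegative on $C$, so $-K_Y\cdot C>1/r$.
For a weighted contraction we may assume $\{r,r'\}=\{a,b\}$, and then
$-K_Y\cdot C=(a+b+c-1)/ab>1/r$. In both cases $K_Z\cdot\wt C<0$.

In the small case there is one contracted curve $C=v_1v_2$. Let its triangles be
$v_1v_2v_3$ and $v_1v_2v_4$, with indices $r\geq r'$. Then
\[
r'v_3+rv_4=b_1v_1+b_2v_2,\qquad -K_Y\cdot C=\frac{r+r'-b_1-b_2}{rr'}>0,
\]
with positive integers $b_1,b_2$. So $r>1$, and we blow up the first triangle.

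We claim that $b_1+b_2\leq r$. This is clear if $r'=1$. Otherwise consider the lattice
point
\[
v_3+v_4=\tfrac1r\big(b_1v_1+b_2v_2+(r-r')v_3\big).
\]
It has $\psi_Y<2$. Its coordinates are less than $1$, since otherwise subtracting a
generator would give a nonzero lattice point with $\psi_Y<1$. By (a), either
$b_1+b_2=r$ or, say, $b_1=r'$. In the second case $r'(v_3-v_1)=b_2v_2-rv_4$. As the
edge $v_2v_4$ is smooth, $r'$ divides $b_2$ and $r$. Hence $b_2\leq r-r'$, and the claim
follows.

Thus $-K_Y\cdot C\geq1/r$ and $K_Z\cdot\wt C\leq0$. Suppose that equality holds. Then
$D_z\cdot\wt C=1$, so $v_1v_2z$ is smooth, and
\[
r'z+v_4=c_1v_1+c_2v_2,\qquad c_1+c_2=r'+1 .
\]
Both $c_i$ are positive, because neither $D_{v_1}$ nor $D_{v_2}$ is contracted in $W$.
The lattice point $z+v_4=\frac1{r'}\big(c_1v_1+c_2v_2+(r'-1)v_4\big)$ has coordinate sum
$2$. By (b) we get $r'=1$ and $c_1=c_2=1$.
\end{proof}

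In the situation of the lemma, let $Z_1$ be $Z$ in the first case and its flop in the
second. Then $\wt Y=\wt Z\succeq\wt{Z_1}$ and $\dep Z_1=\dep Y-1$. After a flop,
$-K_{Z_1}$ is nef and not numerically trivial over $W$, so the next extremal ray is
$K$-negative. In both cases we run the Mori program over $W$, starting with the new
$K$-negative ray, up to the first contraction which is not small:
\begin{equation}\label{game}
Z_1\dashrightarrow\dots\dashrightarrow Z_k\longrightarrow Y_1 .
\end{equation}
Such a contraction occurs. Otherwise $K_{Z_k}$ would be nef over $W$, so $\psi_{Z_k}$
would be concave over each cone of $W$, and we would get $\psi_{Z_k}(z)\geq1+1/r$.
Moreover $Y_1\neq Y$. Otherwise $Z_k=Z$, so that no flop or flip has occurred, and the
two extremal rays of $Z$ would have the same contraction.

\begin{lemma}\label{notK}
If $Y\to W$ is weighted or a fibration, then $Z_k\to Y_1$ is not a Kawamata blow-up.
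\end{lemma}

\begin{proof}
Suppose that it is, with contracted ray $v$. Both $-K_Y$ and $-K_{Y_1}$ are ample over
$W$. If $v=z$, the two models have the same rays and so they coincide. Hence $v\neq z$.

In the weighted case, $v$ and $z$ are interior to a smooth triangle of $W$. Let $a(v)$
and $a(z)$ be their discrepancies over $W$. Both are at least $2$. The coefficient $\mu$
of $v$ in $z$ is at most $1-1/r$, so $a(z)=1/r+\mu a(v)<a(v)$. By symmetry
$a(v)<a(z)$, a contradiction.

For a fibration, let $h$ be linear on the cones of $Y$, equal to $1$ on $v$ and to $0$
on the other rays of $Y$. It is convex over each cone of $W$, because $D_v$ is nef over
$W$. Also $h(z)<1$. But $v$ is a combination, with coefficients less than $1$, of the
generators of a triangle of $Y_1$. Convexity gives $h(v)<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exists}]
We first show that $\wt Y\succeq\wt{Y'}$ for every flip or divisorial contraction
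$Y\dashrightarrow Y'$ of the Mori program. This is clear for Kawamata blow-ups and for
ordinary blow-ups. In the other cases we use \eqref{game} and induction on $\dep Y$.
By induction and \eqref{depth}, the depth does not increase along
$Z_1,\dots,Z_k$, and $\wt Y\succeq\wt{Y_1}$.

For a flip, $Y_1$ is a simplicial small modification of $W$ different from $Y$, so
$Y_1=Y'$. In the weighted case, Lemma \ref{notK} gives
$\rho(\wt{Y_1})<\rho(\wt Y)$. As $\rho(Y_1)=\rho(Y)$, we get $\dep Y_1<\dep Y$, and
induction applies to $Y_1\to Y'$.

Running the Mori program on $X$, we find a Mori fibre space $Y\to W$ with
$X\succeq\wt Y$. Choose one for which $(\rho(\wt Y),\dep Y)$ is lexicographically
minimal. Suppose that $Y$ is singular, and consider \eqref{game}. If $Z_k\to Y_1$ is a
fibration, then $Z_k$ contradicts minimality. If it is divisorial, then
$\rho(\wt{Y_1})<\rho(\wt Y)$ by Lemma \ref{notK}, and the Mori program on $Y_1$
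contradicts minimality. So $Y$ is smooth. A smooth toric Mori fibre space is a
projective bundle over a smooth toric variety \cite{Reid,Batyrev}.
\end{proof}

\subsection{Reduced factorizations}

Let $f_i$ be the number of flops which a factorization performs at Picard number $i$.
We call the factorization {\em reduced} if $(f_1,\dots,f_{\rho(X)})$ is
lexicographically minimal among all factorizations of $X$. Every smooth complete toric
threefold of Picard number at most three has a factorization without flops
\cite[Theorem 1.34]{Oda}. So in a reduced factorization
\begin{equation}\label{start}
f_1=f_2=f_3=0 .
\end{equation}

\begin{definition}
Suppose that the flop $X_{a-1}\dashrightarrow X_a$ creates the edge $C=vv'$, with
apexes $w,w'$. We say that $C$ is {\em trapped from $a$ to $c$} if it is an edge of each
of $X_a,\dots,X_c$, and in each of these fans its apexes lie in the cones $vv'w$ and
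$vv'w'$.
\end{definition}

\begin{proposition}\label{reduced}
In a reduced factorization, let $C=vv'$ be trapped from $a$ to $c$. Then $X_{c+1}$ is
not the flop of $C$. If $X_{c+1}$ is the blow-up of $C$, then $v+v'$ is a special ray
of $X$ and $\rho(X_{c+1})\geq\rho(X_a)+3$.
\end{proposition}

\begin{proof}
By smoothness, the apex on the side of $w$ always has the form $x=w+\alpha v+\beta v'$.
Here $\alpha,\beta\geq0$ because $C$ is trapped. Up to exchanging $v$ and $v'$, a step
which keeps $C$ can change the triangle $vv'x$ in three ways:
\begin{center}
\begin{tabular}{|l|c|} \hline
step & new apex \\ \hline
blow-up of $vv'x$ & $x+v+v'$ \\ \hline
blow-up of $vx$ & $x+v$ \\ \hline
flop of $vx$ & $x+v-v'$ \\ \hline
\end{tabular}
\end{center}
The same holds on the side of $w'$. In particular $\alpha+\beta$ never decreases, and
the third step cannot occur while $\alpha+\beta=0$.

Suppose that $C$ is flopped in $X_c$. Then its apexes have sum $v+v'$, so they are $w$
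and $w'$. Hence no step between $X_a$ and $X_c$ has touched the two triangles. We can
delete the two flops which create and remove $C$ and keep all other steps. This
contradicts reducedness.

Now let $C$ be blown up in $X_c$, with new ray $u=v+v'=w+w'$. Suppose that the third
step of the table does not occur on either side. For $a\leq t\leq c$ let $X_t'$ be the
blow-up of $C$ in $X_t$. Then $X_a'$ is the blow-up of $ww'$ in $X_{a-1}$, and
$X_c'=X_{c+1}$. Moreover $X_{t+1}'\succeq X_t'$, as follows.
\begin{itemize}
\item A step away from the triangles of $C$ is copied.
\item The blow-up of $vv'x$ is replaced by the blow-up of $ux$.
\item The blow-up of $vx$, with new ray $y=v+x$, is replaced by the same blow-up
followed by the flop of $ux$. This flop exists because $u+x=v'+y$.
\end{itemize}
We obtain a factorization which agrees with the given one up to $X_{a-1}$ and continues
with a blow-up instead of a flop. This contradicts reducedness.

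So the third step occurs, say on the side of $w$. The apexes before and after it have
the same value $\alpha+\beta\geq1$. They show that $u$ is special. They are distinct,
and neither is a ray of $X_a$. Together with $u$ they give three new rays.
\end{proof}

\section{Positivity on invariant surfaces}\label{positive}

\subsection{Weights}

Let $S$ be a smooth projective surface. Let $\cA(S)$ be the category of coherent sheaves
$G$ with $\dim\operatorname{supp}G\leq1$ and $H^0(G)=H^1(G)=0$. It is a global version
of the null category in Bridgeland's work on flops \cite{Bridgeland}. The image of a
map between two such sheaves has no $H^0$ and no $H^1$. So $\cA(S)$ is an abelian
subcategory of $\operatorname{Coh}S$. Its nonzero objects are pure of dimension one.
For a smooth rational curve $C\subset S$, the sheaf $\cO_C(-1)$ is a simple object of
$\cA(S)$.

\begin{definition}
A {\em weight} on $S$ is a finite, possibly empty, sequence $L=(L_1,\dots,L_m)$ of
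divisor classes. We put $L\cdot G=(L_i\cdot c_1(G))_i\in\Z^m$ and order $\Z^m$
lexicographically. An object $G\in\cA(S)$ is an {\em $L$-test} if $L\cdot G'\geq0$ for
all its subobjects $G'$ in $\cA(S)$. A complex $P$ is {\em $L$-positive} if
$P\in D^{\leq0}$ and $\Hom(P,G)=0$ for every $L$-test $G$. For the empty weight every
object of $\cA(S)$ is a test, and we say {\em positive}.
\end{definition}

The $L$-positive complexes are closed under extensions and direct summands. They include
every $P\in D^{\leq0}$ for which $\mathcal{H}^0(P)$ is globally generated, and in
particular all of $D^{\leq-1}$.

We call $P\in D^{\leq0}$ {\em nef} on a smooth rational curve $C$ if
$\Hom(P|_C,\cO_C(-1))=0$. Equivalently, $\mathcal{H}^0(P|_C)$ is globally generated. By
Serre duality this is also equivalent to $\RG(C,P|_C(-1))\in D^{\leq0}$. An
$L$-positive complex is nef on $C$ whenever $L\cdot C\geq0$.

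\begin{lemma}\label{surface}
Let $b\colon S'\to S$ be the blow-up of a point $x$, with exceptional curve $e$.
\begin{enumerate}[(i)]
\item If $P$ is $L$-positive on $S$, then $b^*P$ is $b^*L$-positive. Both $b^*P$ and
$\cO_e(-1)$ are $(b^*L,e)$-positive.
\item If $P$ is $L$-positive on $S'$ and nef on $e$, then $b_*(P(e))$ is
$b_*L$-positive.
\item If $P$ is positive on $S'$, then $b_*P$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
An object of $\cA(S)$ is the cokernel of an injective map of vector bundles, so its
derived pullback is a sheaf. For $G\in\cA(S')$, the vanishing of $H^1(G)$ gives
$R^1b_*G=0$. Hence $b^*$ and $b_*$ are exact functors between $\cA(S)$ and $\cA(S')$,
and $b_*b^*$ is the identity.

(i) Let $G$ be a $b^*L$-test and let $F\subset b_*G$ be a subobject. The image $G'$ of
$b^*F\to G$ has $b_*G'=F$, so $L\cdot F=b^*L\cdot G'\geq0$. Thus $b_*G$ is an $L$-test,
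and $\Hom(b^*P,G)=0$. A $(b^*L,e)$-test is a $b^*L$-test. It cannot contain the simple
object $\cO_e(-1)$, which has degree $(0,\dots,0,-1)$.

(ii) The functor $P\mapsto b_*(P(e))$ is left adjoint to $b^*$. The complex $b_*(P(e))$
lies in $D^{\leq1}$, and its $\mathcal{H}^1$ is supported at $x$. The lowest cohomology
sheaf of $b^*\cO_x$ is $\cO_e(-1)$, in degree $-1$. Hence
\[
\Hom(b_*(P(e)),\cO_x[-1])=\Hom(P,\cO_e(-1))=0,
\]
and $b_*(P(e))\in D^{\leq0}$. It remains to show that $\Hom(P,b^*G)=0$ for every
$b_*L$-test $G$. For any $G'\in\cA(S')$, put $k=e\cdot c_1(G')$. Then
\begin{equation}\label{degree}
c_1(G')=b^*c_1(b_*G')-ke,\qquad L\cdot G'=b_*L\cdot b_*G'-k\,(L\cdot e).
\end{equation}

Suppose first that $L\cdot e\geq0$, and let $G'\subset b^*G$ be a subobject. Then
$b_*G'\subset G$. By exactness of $b^*$, the counit $b^*b_*G'\to G'$ is injective. So
$k\leq0$, and \eqref{degree} shows that $b^*G$ is an $L$-test.

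Suppose now that $L\cdot e<0$. Let $G_1\subset b^*G$ be maximal among the subobjects
which are iterated extensions of $\cO_e(-1)$, and put $G_2=b^*G/G_1$. We have
$\Hom(P,G_1)=0$ because $P$ is nef on $e$. Also $b_*G_2=G$. Let $G'\subset G_2$ be a
subobject. Then $\Hom(\cO_e(-1),G')=0$ by maximality. The group $\Ext^2(\cO_e(-1),G')$
is dual to $\Hom(G',\cO_e(-2))$. This vanishes, because quotients of $G'$ have no $H^1$.
By Riemann--Roch, $k=-\chi(\cO_e(-1),G')\geq0$. So \eqref{degree} shows that $G_2$ is an
$L$-test, and again $\Hom(P,b^*G)=0$.

(iii) The right adjoint of $b_*$ is $G\mapsto(b^*G)(e)$. It maps $\cA(S)$ to $\cA(S')$.
As in (ii), $b_*P\in D^{\leq0}$ follows from
$\Hom(P,\cO_e(-2))\subset\Hom(P,\cO_e(-1))=0$.
\end{proof}

\subsection{Weights along a factorization}

Fix a reduced factorization. Going through it in order, call a blow-up
$X_{c+1}\to X_c$ {\em critical} if its centre is an edge which is trapped from some $a$
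to $c$, and the flop $X_{a-1}\dashrightarrow X_a$ comes after all earlier critical
blow-ups. The critical blow-ups divide the sequence $X_0,\dots,X_n$ into {\em periods}.

We define a weight $L_v$ on each surface $D_v$ of each $X_t$. At the start of a period
all weights are empty, and so is the weight of a newly created surface. Within a period
we use the following rules.
\begin{center}
\begin{tabular}{|l|c|} \hline
change of $D_v$ & new weight \\ \hline
isomorphism & $L_v$ \\ \hline
blow-up $b$ of a point, caused by a blow-up & $b^*L_v$ \\ \hline
blow-up $b$ of a point, caused by a flop with new curve $e$ & $(b^*L_v,e)$ \\ \hline
contraction $b$ of a curve, caused by a flop & $b_*L_v$ \\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{trapped}
Let $C=vv'$ be an edge of $X_c$ with $L_v\cdot C<0$ and $L_{v'}\cdot C<0$. Then $C$ is
trapped from some $a$ to $c$, and the flop $X_{a-1}\dashrightarrow X_a$ lies in the
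period of $X_c$.
\end{lemma}

\begin{proof}
We first follow a single entry $\ell$ of a weight on a surface $D_v$. It is introduced
as the class of a $(-1)$-curve with ray $y=y_1+y_2$, where $y_1,y_2$ are the adjacent
rays in $N/\Z v$. We claim that later in the period either $\ell$ is nef, or all of the
following hold:
\begin{itemize}
\item the curve of $y$ has not been contracted, and $\ell$ has degree $-1$ on it;
\item $\ell$ has nonnegative degree on all other invariant curves;
\item each of the cones $\langle y,y_1\rangle$ and $\langle y,y_2\rangle$ contains a
ray on whose curve $\ell$ has positive degree.
\end{itemize}
At the start the three conditions hold. Pullback preserves them, and a nef class remains
nef under pullback and pushforward. Contracting a curve adds its degree to the degrees of
its two neighbours. If a ray of positive degree in one of the two cones is contracted,
consider its neighbour in the direction of $y$. Either that neighbour is $y$, and $\ell$
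becomes nef, or it takes over the positive degree. If $y$ itself is contracted, its
neighbours are $y_1+k_1y$ and $y_2+k_2y$ with $k_i\geq0$, and their sum is $y$. So they
are $y_1$ and $y_2$. Both have positive degree, and $\ell$ becomes nef. This proves the
claim. In particular, as long as $\ell$ is not nef, the neighbours of $y$ lie in the two
cones.

Now consider $C$. By the claim, the ray $\bar v'$ of $D_v$ was introduced by a flop in
the current period and has been present ever since. The same holds for the ray $\bar v$
of $D_{v'}$. So $C$ has not been an edge throughout the period. Consider the last step
which created it. If this were a blow-up, with new ray $v$ say, then $\bar v'$ would have
been a ray of $D_v$ ever since that surface appeared. Hence the step is a flop
$X_{a-1}\dashrightarrow X_a$, and the entries of $L_v$ and $L_{v'}$ which are negative
on $C$ are the ones introduced by this flop.

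Let $w+\alpha v+\beta v'$ be an apex of $C$ in $X_t$ for $a\leq t\leq c$, where $w$ is
the apex on the same side in $X_a$. The claim on $D_v$ gives $\beta\geq0$, and the claim
on $D_{v'}$ gives $\alpha\geq0$.
\end{proof}

\section{Construction of tilting objects and theorem}\label{construction}

\begin{proposition}\label{induction}
Let $X$ have a reduced factorization with $r$ critical blow-ups. Then $X$ has a silting
object of Tor-amplitude contained in $[-1-r,0]$ whose restriction to the torus is a
vector bundle. If at most three critical blow-ups precede the last blow-up, this object
is tilting.
\end{proposition}

\begin{proof}
On $X_t$, let $d$ be one more than the number of critical blow-ups performed so far.
Call a complex $T$ on $X_t$ {\em good} if
\begin{itemize}
\item $T$ and $Q=T^\vee[d]$ lie in $D^{\leq0}$, and
\item for every ray $v$, the complex $T|_{D_v}$ is positive and $Q|_{D_v}$ is
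$L_v$-positive.
\end{itemize}
The first condition says that $T$ has Tor-amplitude in $[-d,0]$. We construct a good
silting object on each $X_t$.

If $T$ is good, it is nef on every invariant curve. By Lemma \ref{trapped} and
Proposition \ref{reduced},
\begin{equation}\label{nef}
\parbox{0.8\textwidth}{$Q$ is nef on $C$ if the next step is the flop of $C$ or a
non-critical blow-up of $C$.}
\end{equation}

{\em The start.} Smooth projective toric surfaces have tilting bundles \cite{HP14}, and
projective bundles inherit tilting bundles from the base (see \cite[Section
5.2]{Bakhtary}). So $X_0$ has a tilting bundle $T$. After a twist it is globally
generated. Then it is good, because $Q\in D^{\leq-1}$.

{\em Flops.} Let $C=vv'$ be flopped to $C^+=ww'$. In the notation of section
\ref{general}, put $T^+=p_*q^*T$. It is silting, and it is tilting if $T$ is. By
Grothendieck duality, $Q^+=p_*\big((q^*Q)(E)\big)$. We compute the restrictions to the
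four surfaces which change, using base change along Cartier divisors. A plus sign marks
a surface on the flopped side, and a tilde its strict transform on $\wt X$.

We have $p^*D_v^+=\wt D_v\cong D_v$. Under this isomorphism $E$ cuts out $C$, and $p$
becomes the contraction $b$ of $C$. Hence
\[
T^+|_{D_v^+}=b_*(T|_{D_v}),\qquad Q^+|_{D_v^+}=b_*\big(Q|_{D_v}(C)\big).
\]
These have the required positivity by \eqref{nef} and Lemma \ref{surface} (ii), (iii).

Next, $p^*D_w^+=\wt D_w+E$. Here $\wt D_w\cong D_w^+$, and $q$ induces the blow-up
$b\colon D_w^+\to D_w$. The divisor $E=C\times C^+$ has normal bundle $\cO(-1,-1)$ and
meets $\wt D_w$ in a fibre over $C$. We use the two exact sequences
\begin{gather*}
0\to\cO_E(-\wt D_w)\to\cO_{\wt D_w+E}\to\cO_{\wt D_w}\to0,\\
0\to\cO_{\wt D_w}(-E)\to\cO_{\wt D_w+E}\to\cO_E\to0 .
\end{gather*}
Tensor the first with $q^*T$ and the second with $(q^*Q)(E)$, and push forward to
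$D_w^+$. We get triangles
\begin{gather*}
\cO_{C^+}\otimes\RG(C,T|_C(-1))\to T^+|_{D_w^+}\to b^*(T|_{D_w}),\\
b^*(Q|_{D_w})\to Q^+|_{D_w^+}\to\cO_{C^+}(-1)\otimes\RG(C,Q|_C(-1)).
\end{gather*}
Both complexes of vector spaces lie in $D^{\leq0}$, because $T$ and $Q$ are nef on $C$.
By Lemma \ref{surface} (i), the first middle term is positive and the second is
$(b^*L_w,C^+)$-positive. The surfaces of $v'$ and $w'$ are treated in the same way.
Nothing has changed outside $C^+\subset D_w^+$, so Nakayama's lemma gives
$T^+,Q^+\in D^{\leq0}$. Thus $T^+$ is good.

{\em Pullback under a blow-up.} Let $f\colon X_{t+1}\to X_t$ be a blow-up with
exceptional divisor $E$. Let $d'$ be the value of $d$ on $X_{t+1}$. We claim that $f^*T$
is good. On the old surfaces we use Lemma \ref{surface} (i). On $E$, the sheaf
$\mathcal{H}^0(f^*T|_E)$ is pulled back from a globally generated sheaf on the centre,
so $f^*T|_E$ is positive. If $f$ is not critical, then $d'=d$, and the same arguments
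apply to $f^*Q$ by \eqref{nef}. If $f$ is critical, then $d'=d+1$ and
$(f^*T)^\vee[d']\in D^{\leq-1}$, so the conditions on the dual hold trivially.

{\em The new summands.} Put $s=1$ if $d'=1$, and $s=0$ otherwise. We apply Lemma
\ref{glue} with this $s$ along \eqref{orlov}, once for a curve and twice for a point.

For a centre $C\cong\PP^1$, take $F=\cO_C(k)\oplus\cO_C(k+1)$ with $k\gg0$ and
$U=\pi^*F$. For a centre $x$, take $F=\cO_x$ and $U=\cO_E$. In both cases $P=f^*T$ and
$M=f^*F$. The map $M\to U$ is an isomorphism on $\mathcal{H}^0$, so $V\in D^{\leq-2}$.
For a point we apply the lemma again, with $P$ the object just constructed and
$U=\cO_E(1)$. This $U$ is exceptional and comes last in \eqref{orlov}. So
$V=U\otimes\omega_{X_{t+1}}[3]$ by Serre duality, and again $V\in D^{\leq-2}$.

In each application $U$ is a vector bundle on $E$, so $U^\vee$ is concentrated in degree
one. Since $s\leq1$ and $s+d'\geq2$, both $V[-s]$ and $U^\vee[s+d']$ lie in
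$D^{\leq-1}$. From \eqref{two} we have triangles
\[
A\to G\to V[-s],\qquad B^\vee[d']\to G^\vee[d']\to U^\vee[s+d'],
\]
with $A\in P[\geq0]$ and $B^\vee[d']\in(P^\vee[d'])[\geq0]$. The conditions which define
a good complex are preserved by extensions, summands and positive shifts, and they hold
on $D^{\leq-1}$. So $G$ is good. On the torus $A\cong G\cong B$, so $G$ is a vector
bundle there. We have obtained a good silting object on $X_{t+1}$.

{\em Negative extensions.} Suppose that $T$ is tilting and $d\leq4$. Then $s\leq4-d$. We
verify \eqref{negative}. The first group vanishes by induction. The next two vanish
because $P,V\in D^{\leq0}$ and $U$ is a sheaf. For the last one it suffices to show that
\[
\Ext^i(V,P)=0\qquad\text{for }i<4-d .
\]
In the first application, $\Ext^i(V,P)=\Ext^{i-1}(F,T)$. For a point this is
$H^{i-4}(T|_x)$, which vanishes for $i<4-d$. For a curve it is
\[
H^{i-3}\big(C,\ F^\vee\otimes\det N_{C/X_t}\otimes T|_C\big).
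\]
This vanishes for $i-3<-d$. It also vanishes for $i-3=-d$, because
$\mathcal{H}^{-d}(T|_C)$ is torsion free and $k\gg0$. In the second application for a
point we have $d'=d$ and $\Ext^i(V,P)=H^{i-4}(E,P|_E\otimes\mathcal{L})$ for a line
bundle $\mathcal{L}$. This vanishes for $i<4-d$ as well.

So the object stays tilting as long as $d\leq4$ before each blow-up.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a smooth projective toric threefold with $\sigma$ special rays. Then $X$ has
a silting object $T$ of Tor-amplitude contained in $[-1-r,0]$, where
\[
r\leq\sigma\qquad\text{and}\qquad r\leq\max\Big\{0,\frac{\rho(X)-4}{3}\Big\}.
\]
\begin{enumerate}[(i)]
\item If $\rho(X)\leq16$ or $\sigma\leq3$, then $T$ is a tilting complex. In particular
$D^b(X)\simeq D^b(\operatorname{mod}\End T)$.
\item If $\rho(X)\leq6$ or $\sigma=0$, then $T$ is a tilting sheaf of projective
dimension at most one.
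\end{enumerate}
\end{theorem}

\begin{proof}
Choose a reduced factorization, and let $r$ be its number of critical blow-ups. By
Proposition \ref{reduced}, each of them creates a special ray, so $r\leq\sigma$. By the
same proposition and \eqref{start}, the Picard number after the $j$-th critical blow-up
is at least $4+3j$. This gives the second bound. It also shows that a further blow-up
after the fourth critical one forces $\rho(X)\geq17$. The first assertion and (i) now
follow from Proposition \ref{induction}.

In (ii) we have $r=0$. Locally $T$ is then a complex of vector bundles in degrees $-1$
and $0$. Its differential is injective on the torus, hence injective. So $T$ is a sheaf
of projective dimension at most one.
\end{proof}

\begin{remark}\label{gap}
The bound $d$ increases only at critical blow-ups. There $Q$ need not be nef on the
centre, so its pullback need not be positive on the exceptional surface. The
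rearrangement in Proposition \ref{reduced} removes such a blow-up unless an apex of the
trapped curve has been moved by a flop. If this remaining case could be handled without
increasing $d$, the same proof would give a tilting sheaf on every smooth projective toric
threefold. We do not know how to do this.
\end{remark}

\end{document}
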